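\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed,cite}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thm}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\bB}{\mathbb B}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\sH}{\mathsf H}
\newcommand{\del}{\partial}
\newcommand{\tl}{\tilde\lambda}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{center}
{\large\textbf{Uniqueness of the Double Copy in $D=10$ to All Orders}}

\vskip 5mm
Claude. Autonomous unpublished manuscript

\vskip 10mm
\textbf{Abstract}
\end{center}

\begin{quote}
The homotopy algebra double copy of ten-dimensional super-Yang-Mills theory gives the free type II field equations and a cubic vertex. We prove that these free equations have exactly one non-degenerate interacting completion that is local, Poincar\'e invariant, has at most two derivatives and preserves the left and right fermion parities. Up to local field redefinitions it is type IIB or massive type IIA supergravity, to all orders in bosons and fermions. Neither an action nor general covariance is assumed. The double copy vertex and its supersymmetry extend to this completion, so all prescriptions for the higher vertices within this class give the same theory. The proof computes the supersymmetry cohomology of the double copy from the pure spinor rings of the two gauge theories.
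\end{quote}

\tableofcontents

\section{Introduction}

Gravitational scattering amplitudes can be assembled from two copies of gauge theory data \cite{KLT,BCJ}. Homotopy algebras allow one to look for the same relation between local field equations and gauge symmetries. Color-stripped Yang-Mills theory carries a homotopy version of a Batalin-Vilkovisky (BV) algebra \cite{Reiterer}, and two copies of it give the $L_\infty$ algebra of double field theory, as shown to quartic order in \cite{BDH,BCDH}. Bonezzi, Casale and Hohm extended this construction to maximal supersymmetry \cite{BCH4,BCH}. In $D=10$ they obtained the free type IIA and IIB theories and a cubic vertex, and proved that the supersymmetry algebra double copies to that order. From this they inferred that the vertex is the one of supergravity. Higher orders were left open.

The closest later work is the letter of Borsten, Jalali Farahani, Jur\v co, Kim, Saemann and Wolf \cite{Borsten}, whose full proofs are deferred to a companion paper. They construct the kinematic algebra to all orders, show that it is unique, and define a `derived' double copy. This prescription gives type IIB supergravity to all orders, up to Ramond-Ramond (R-R) zero modes. Their identification of the interactions uses the equality of all tree amplitudes and a separate treatment of cubic vertices at zero momentum.

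Our main result does not refer to a prescription or to amplitudes. We show that the \emph{free} double copy already determines the interacting theory. Every local two-derivative completion is type II supergravity, provided that it preserves the two fermion parities and satisfies a non-degeneracy condition on the action of constant supersymmetry parameters. This goes beyond \cite{Borsten} in two ways. It applies to completions that are not known to come from a kinematic algebra, and it covers type IIA including the Romans mass, which is invisible in amplitudes. We also prove that the vertex of \cite{BCH} extends to this completion, together with the action of the whole supersymmetry algebra.

Uniqueness theorems obtained by deforming a free action exist for supergravities in $D=4$ and $D=11$ \cite{BE,BJT,CDS}. For type II there are strong results that start from a curved superspace with torsion constraints \cite{BH,Tsimpis,WT}. Here the superspace and its constraints are derived. Our method builds on spinorial cohomology \cite{CNT,MS}, on its use for type II vertex operators \cite{Mikhailov}, and on the unfolded form of field equations \cite{Vasiliev,BG}. The key step is a computation showing that the constraints of the double copy have dimension $\pm\frac12$ only. This leaves almost no room for corrections.

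In sec.~2 we construct the action of supersymmetry on the kinematic complex with all of its higher homotopies. In sec.~3 we double copy it and compute its cohomology. Sec.~4 states and proves the main theorem, and sec.~5 contains our conclusions. An appendix explains why the formal constructions are local.

\section{Kinematic Algebra of $D=10$ Super Yang-Mills}

In this section we recall the kinematic complex of \cite{BCH} and extend the action of supersymmetry on it to all orders in the parameter. The extension commutes with the $b$ operator, as the double copy requires.

\subsection{The Kinematic Complex}

We use one set of coordinates $x^a$ and work over $\C$. A multilinear map is \emph{local} if it is a differential operator with constant coefficients in each argument. Cohomology is taken on formal power series in $x$. If a field has mass dimension $\Delta$, we assign dimension $\Delta+k$ to its Taylor coefficients of order $k$ and to the dual monomials. A map is \emph{homogeneous} if it preserves dimension. All spaces are finite dimensional in each degree and dimension, so splittings and primitives can be chosen Lorentz covariantly. Commutators are graded by degree plus fermion parity.

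The complex of \cite{BCH} can be written as
\begin{equation}
K=V\oplus cV\;,\qquad b=\frac{\del}{\del c}\;,\qquad m_1=c\,\Box+d+\sigma b\;,
\end{equation}
where $(V,d)$ consists of a bosonic and a fermionic row,
\begin{equation}
\Lambda\xrightarrow{\ \del_a\ }A_a\xrightarrow{\ \del^a\ }\Lambda'\;,\qquad\quad
\chi=\chi_1\xrightarrow{\ i\slashed\del\ }\chi_2\xrightarrow{\ i\slashed\del\ }\chi_3\longrightarrow\cdots\;.
\end{equation}
The bosons have degree and dimension $0,1,2$, and $\chi_k$ has degree $k$ and dimension $k+\frac12$. The odd variable $c$ raises the degree by one and the dimension by two. The map $\sigma$ is algebraic and fixed by $d^2=-\Box\sigma$. Thus $[m_1,b]=\Box$. The auxiliary scalar $\varphi$ is the component $c\Lambda$.

The complex $K$ is the direct sum of the usual linearized BV complex and a locally contractible one. We take $m_2$ to be the color-stripped cubic vertex on the first summand, extended by zero. A homotopic choice would change the double copy by a field redefinition. Multiplication by the constant gauge parameter $1$ is a projector homotopic to the identity. The cohomology is
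\begin{equation}\label{HK}
H^0(K)=\C\;,\qquad H^1(K)=W_1\;,
\end{equation}
where the dual space $W_1^*$ is spanned by the on-shell derivatives of $F_{ab}$ and $\chi$.

\subsection{Homotopy Action of Supersymmetry}

As observed in \cite{Borsten}, supersymmetry is the kinematic bracket with a constant gaugino $\epsilon$:
\begin{equation}\label{rho}
\rho(\epsilon):=-[\,b,\,m_2(\epsilon,\cdot\,)]\;.
\end{equation}
This operator commutes with $b$ because $b^2=0$, and with $m_1$ because $\epsilon$ is constant. With the field equations of \cite{BCH}, the product with $\epsilon$ contributes $-i\epsilon\gamma_a\chi$ to the component $cA_a$ and $-\slashed\del\slashed A\epsilon$ to $c\chi$. Hence $\rho(\epsilon)$ acts on fields by
\begin{equation}
\delta A_a=i\epsilon\gamma_a\chi\;,\qquad
\delta\chi=(\gamma^{ab}\del_aA_b+\del\cdot A-\varphi)\,\epsilon\;,
\end{equation}
which are the usual transformations on shell. We pass to a commuting parameter $\lambda$, normalized so that $\rho(\lambda)^2=-(\lambda\gamma^a\lambda)\del_a$ on $H(K)$.

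The Chevalley-Eilenberg algebra $C(\fn_1)$ of the supertranslation algebra $\fn_1$ is generated by $\lambda$ and an anticommuting vector $Z^a$. They have degree one and dimensions $-\frac12$ and $-1$, and the differential is $Z^a\mapsto\lambda\gamma^a\lambda$. A \emph{homotopy representation} on a graded space $M$ is an extension of this differential to $C(\fn_1)\otimes M$. We denote its cohomology by $H(\fn_1;M)$. It is \emph{minimal} if every term acting on $M$ contains $\lambda$ or $Z$. By homotopy transfer, each homotopy representation is equivalent to a minimal one.

\begin{prop}\label{single}
\textup{(a)} There are local operators $h_k(\lambda)$, of order $k$ in $\lambda$ and degree $1-k$, which commute with $b$ and for which
\begin{equation}\label{delta}
\delta=m_1+\rho(\lambda)+\sum_{k\geq2}h_k(\lambda)\qquad\text{obeys}\qquad
\delta^2=-(\lambda\gamma^a\lambda)\del_a\;.
\end{equation}
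Thus $\delta+Z^a\del_a$ defines a homotopy representation on $K$.

\textup{(b)} $m_2$ extends to a local graded commutative product $m_2(\lambda)$ of which $\delta$ is a derivation.

\textup{(c)} As a $\C[\lambda]$-module, $H(\fn_1;K)$ is the pure spinor ring $\cO=\C[\lambda]/(\lambda\gamma^a\lambda)$, generated by the constant gauge parameter.
\end{prop}

\begin{proof}
Let $S=\C[\del_a]$ and $R=S/(\Box)$. The complex $K$ is bounded below and cofree over $S$, so local operators with the differential $[m_1,\cdot\,]$ compute $\Ext_S(K,K)$. It is also cofree over the differential graded algebra $S[b]$, in which $\Box$ is the differential of $b$ and whose cohomology is $R$. The operators commuting with $b$ therefore compute $\Ext_R(K,K)$.

Over either ring, \eqref{HK} shows that the only possible negative $\Ext$ group is $\Hom(W_1,\C)$. It vanishes, since no element of $W_1^*$ is translation invariant. A class of degree zero that acts trivially on $H(K)$ comes from $\Ext^1(W_1,\C)$. Now $\Ext^1_R\subset\Ext^1_S$, and the latter is represented by closed one-forms with coefficients in $W_1^*$. The only covariant homogeneous one-forms of order one and two in $\lambda$ are
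\begin{equation}
Z^a\,\lambda\gamma_a\chi\;,\qquad Z^a(\lambda\gamma^b\lambda)F_{ab}\;,
\end{equation}
and neither is closed under $Z^a\del_a$. So, in both complexes, a covariant homogeneous cocycle is exact if it has negative degree. It is also exact if it has degree zero, is of order one or two in $\lambda$, and acts trivially on $H(K)$.

The obstruction to finding $h_2$ is $\rho(\lambda)^2+(\lambda\gamma^a\lambda)\del_a$, which is of the second kind. The obstruction to finding $h_k$ for $k>2$ has degree $2-k<0$. This proves (a). Applying the same criterion to differences, any two solutions of $\delta^2=-(\lambda\gamma^a\lambda)\del_a$ with the same action on $H(K)$ are conjugate by a local operator $1+O(\lambda)$.

For the remaining claims we use the pure spinor formulation \cite{Berkovits,MS,EHSW}. The superfields $\mathcal P=\cO\otimes\C[[x]][\theta]$ form a differential graded commutative algebra on which $\fn_1$ acts strictly by derivations. Eliminating auxiliary components is a local homotopy equivalence to the BV complex, under which the product and the supersymmetry become those of super-Yang-Mills theory. Transfer the action on $\mathcal P$ to $K$. The result is conjugate to $\delta$, so $K$ and $\mathcal P$ are equivalent homotopy representations. Transporting the product of $\mathcal P$ gives (b). Since $\mathcal P$ is cofree over $\fn_1$, its cohomology is the space $\cO$ of invariants. On it, multiplication by $\lambda$ agrees up to sign with multiplication by the pure spinor, the homotopy being $\theta$. This is (c).
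\end{proof}

\section{The Double Copy and Its Cohomology}

We now take the tensor product of two kinematic complexes, with equal chiralities for type IIB and opposite chiralities for type IIA. After collecting the properties of the free theory, we compute its supersymmetry cohomology.

\subsection{Free Theory and Cubic Vertex}

We solve the section constraint by $x=\tilde x$. The components of $T=K\otimes\tilde K$ are then functions of a single $x$. Their degrees and dimensions are the sums of those of the factors, lowered by two. The double copy of \cite{BCH} is
\begin{equation}
X=\ker b^-\;,\quad b^-=\tfrac12(b-\tilde b)\;,\quad
\bB_1=m_1+\tilde m_1\;,\quad \bB_2=-\tfrac12\,b^-(m_2\otimes\tilde m_2)\;.
\end{equation}
Both brackets are homogeneous and preserve the fermion parities of the two factors. We call an expression \emph{even} if it is invariant under both parities.

By Proposition \ref{single}, $\delta+\tilde\delta$ anticommutes with $b^-$. Hence
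\begin{equation}\label{dc}
\delta_X=\delta+\tilde\delta\;,\qquad
\bB_2(\lambda,\tl)=-\tfrac12\,b^-\big(m_2(\lambda)\otimes\tilde m_2(\tl)\big)
\end{equation}
define a homotopy representation of the type II supertranslation algebra $\fn$ on $X$, and a $\delta_X$-closed bilinear map. Their terms of first and second order in the spinors are the supersymmetry maps and closure homotopies of the kind constructed in \cite{BCH}.

The constant $\epsilon\otimes1$ is a local supersymmetry parameter in $X$. Since $\tilde m_2(1,\cdot\,)$ is homotopic to the identity and $b^-$ annihilates $X$, we have, up to $\bB_1$-exact operators,
\begin{equation}\label{inner}
\bB_2(\epsilon\otimes1,\cdot\,)=-\tfrac12\,[\,b^-,m_2(\epsilon,\cdot\,)\otimes1]=\tfrac14\,\rho(\epsilon)\otimes1\;.
\end{equation}
The same holds for $1\otimes\tilde\epsilon$, with the opposite sign.

\subsubsection*{Linearized solutions}

As shown in \cite{BCH}, $X$ describes linearized type II supergravity, with a bispinor $F$ of R-R field strengths as a fundamental field. Thus $H^{-2}(X)$ is spanned by the constant gauge-for-gauge parameter $\tau$. The space $\fg=H^{-1}(X)$ is spanned by the Killing vectors $P_a,M_{ab}$ and the constant spinors $q,\tilde q$. The dual of $W=H^0(X)$ consists of gauge invariant linear operators modulo the field equations. It is spanned by derivatives of the dilaton, dilatini, form field strengths, gravitino curvatures and Weyl tensor:
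\begin{equation}
\begin{array}{c|ccccc}
\text{operator}&\phi&\psi,\tilde\psi&H_{abc},\,F&R_{ab},\tilde R_{ab}&C_{abcd}\\\hline
\text{dimension}&0&1/2&1&3/2&2
\end{array}
\end{equation}
We use the following standard facts about free massless fields. The on-shell derivatives of a given order of an irreducible field strength form one irreducible Lorentz representation, which is non-zero on plane waves. The exception is the scalar $F_0$ in the type IIA bispinor, which is constant. (In type IIB we put $F_0=0$.) So only multiples of $F_0$ vanish on all plane waves. For null $p\neq0$, the plane waves modulo gauge transformations form a space $W_p$ of dimension $256$. Null rotations act trivially on it, and it is multiplicity free under ${\rm Spin}(8)$ and the two parities.

\begin{lemma}\label{free}
\textup{(a)} An element of $\Sym W^*$ that lies in a finite dimensional translation invariant subspace is a polynomial in $F_0$.

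\textup{(b)} $H^1(X)$ lies in the R-R sector. Translations act trivially on it, and its Lorentz singlets have dimension two.
\end{lemma}

\begin{proof}
(a) A polynomial of order $k\geq1$ in the operators other than $F_0$ is determined by its values on $k$ plane waves. There $\del_a$ multiplies by the total momentum, which is generically non-zero. Repeated derivatives are therefore non-zero and have unbounded dimension.

(b) Since $\Box$ is surjective, $X$ is quasi-isomorphic to $V\otimes\tilde V$ with harmonic coefficients and differential $d+\tilde d$. The NS-NS sector is the BV complex of a metric, two-form and dilaton, which is exact in positive degree. With harmonic coefficients, a fermionic row resolves the space $\mathcal D$ of solutions of the Dirac equation. An NS-R sector thus becomes $\mathcal D\to\mathcal D^{10}\to\mathcal D$ in degrees $-1,0,1$, and the last map, the divergence, is onto.

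The R-R sector becomes one fermionic row with coefficients in $\mathcal D$. In positive degrees $2\del_a=\slashed\del\gamma_a+\gamma_a\slashed\del$ is null-homotopic. In degree one and dimension $2+k$ we have the product of a spinor with the order $k$ part of $\mathcal D$. That part is irreducible, and it is a spinor only for $k=0$. So singlets require $k=0$.
\end{proof}

In type IIB the group $H^1(X)$ is non-zero: the two Dirac equations for $F$ have the same trace, and $X$ does not record this identity. This is the first of the zero modes noted in \cite{Borsten}. We therefore allow further Noether identities to be added. Let $X'$ denote any covariant homogeneous local complex, with finitely many components in each degree, that has a chain map $j:X'\to X$ equal to the identity in degrees $\leq1$. Then $H^1(X')\subset H^1(X)$. One example is $X$ itself. Since $S$ is Noetherian, adjoining the missing identities degree by degree gives another example $X^\natural$, which is exact in positive degrees and for which $j$ is onto.

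\subsection{Supersymmetry Cohomology}

Consider a cochain with $k$ factors of $\lambda$ or $\tl$, with $l$ factors of $Z$, and with a value of dimension $\Delta$. Its \emph{weight} is $\Delta+\frac k2+l$. This is the dimension that a coefficient must have to make the cochain homogeneous.

\begin{prop}\label{coh}
As a $\C[\lambda,\tl]$-module,
\begin{equation}
H(\fn;X)\;\cong\;\cO\otimes\tilde\cO\otimes\C[u]\;.
\end{equation}
The product of $u^r$ and a monomial of order $k$ has degree $k+2r-2$ and weight $\frac k2+2r-2$.
\end{prop}

\begin{proof}
By the Poincar\'e lemma for $Z^a\del_a$, the complex $C(\fn)\otimes T$ is quasi-isomorphic to its subcomplex of constant fields without $Z$. This subcomplex is the tensor product of the corresponding single copy subcomplexes. Proposition \ref{single}(c) gives $H(\fn;T)=\cO\otimes\tilde\cO$.

As $b^-$ is acyclic, there is an exact sequence of homotopy representations
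\begin{equation}
0\longrightarrow X\longrightarrow T\xrightarrow{\ b^-\ }X\longrightarrow0\;.
\end{equation}
Let $u$ be its connecting map, which raises degree and weight by two. Put $\nu=2\,(\text{weight})-(\text{degree})$. Then $\nu=-2$ on $H(\fn;T)$, while $u$ raises $\nu$ by two and $b^-$ lowers it by three. Induction on the degree in the long exact sequence shows that $\nu\in\{-2,0,2,\dots\}$ on $H(\fn;X)$. The map induced by $b^-$ would have $\nu=-5$, so it vanishes. Thus $u$ is injective with cokernel $\cO\otimes\tilde\cO$. Multiplication by $\lambda$ and $\tl$ preserves $\nu$, so the grading by $\nu$ gives the stated module structure.
\end{proof}

Writing $\cO_k$ for the part of $\cO\otimes\tilde\cO$ of order $k$, the classes of lowest degree are
\begin{equation}\label{table}
\begin{array}{c|c|c|cc|cc}
\text{class}&1&\cO_1&\cO_2&u&\cO_3&u\,\cO_1\\\hline
\text{degree}&-2&-1&0&0&1&1\\
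\text{weight}&-2&-3/2&-1&0&-1/2&1/2
\end{array}
\end{equation}
The classes of degree one play the role of superspace constraints. Note that the even part of $\cO_2$ contains no vector, while the products $\lambda^\alpha\tl^\beta$ are linearly independent.

Let $U$ be a minimal homotopy representation in non-negative degrees, with dimensions bounded below. We write $\sH^i(U)$ for the homogeneous, even, Lorentz invariant part of $H^i(\fn;U\otimes X)$. Filter by the dimension in $U$ and apply the perturbation lemma. Then $\sH(U)$ is computed on invariant even products of an element of $U$ and a class whose weight equals the dimension of that element. The leading term $d_1$ of the differential is the first order action of supersymmetry on $U$, with $\lambda$ and $\tl$ multiplying the class. It preserves the degree in $U$ and the power of $u$. Its cohomology bounds $\sH(U)$ from above.

Let $\cH\subset H(X)$ be the part of degree $\leq0$ in the minimal model of $X$. It is a subrepresentation, and the quotient lies in degrees $\geq1$. Replacing $X$ by $\cH$ therefore leaves $\sH^0$ unchanged and replaces $\sH^1$ by a subspace.

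One small computation will be needed several times. Let $D,\tilde D$ be any covariant homogeneous parity-compatible action of $\fn$ on $W^*$ that extends the translations.

\begin{lemma}\label{oneform}
Let $\lambda^\alpha s_\alpha+\tl^\alpha\tilde s_\alpha$ be even and Lorentz invariant, with $s,\tilde s\in\Sym^nW^*$ of dimension $\frac12$ and $n\geq1$. If the $\lambda\tl$ component of its variation under $\lambda D+\tl\tilde D$ vanishes, it is a multiple of $(\lambda D+\tl\tilde D)\phi^n$.
\end{lemma}

\begin{proof}
We must have $s\propto\phi^{n-1}\psi$ and $\tilde s\propto\phi^{n-1}\tilde\psi$. Also $\tilde D\phi^n\neq0$, because $\tilde D$ squares to translations. Subtracting a multiple of $(\lambda D+\tl\tilde D)\phi^n$, we may assume $\tilde s=0$. Then $\tilde Ds=0$, hence $\del_as=0$, hence $s=0$.
\end{proof}

\section{Type IIA and Type IIB Supergravity to All Orders}

We first state the main theorem. We then show that every interaction defines a curved superspace and that this superspace is unique. Finally we compare it with the double copy vertex.

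\subsection{Interactions and the Main Theorem}

An \emph{interaction} on $X'$ is an $L_\infty$ structure $\{B_n\}$ with the given differential, whose brackets are local, Lorentz covariant and even, and have at most two derivatives. The last condition means that no term has a larger dimension than the component to which it contributes. The bosonic field equations, for example, have dimension two. Theories with additional auxiliary fields are included by homotopy transfer.

For constant supersymmetry parameters $\lambda q$ and $\tl\tilde q$, the homogeneous part of $B_2$ induces operators on linearized solutions. We call $B_2$ \emph{non-degenerate} if
\begin{equation}\label{nondeg}
B_2(\lambda q,\cdot\,)^2\neq0\quad\text{and}\quad B_2(\tl\tilde q,\cdot\,)^2\neq0\qquad\text{on plane waves},
\end{equation}
and if, in type IIA, these operators do not all annihilate the solution with constant $F_0$. Nothing is assumed about the algebra that they generate.

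To describe supergravity we use coordinates dual to $H^{\leq0}(X)$:
\begin{equation}\label{coords}
\begin{array}{c|ccccc}
\text{coordinate}&B&E^a&E^\alpha,\tilde E^\alpha&\Omega^{ab}&w\in W^*\\\hline
\text{ghost number}&2&1&1&1&0\\
\text{dimension}&-2&-1&-1/2&0&\geq0
\end{array}
\end{equation}
We write $E^A=(E^a,E^\alpha,\tilde E^\alpha)$. A formal vector field in these coordinates is \emph{covariant} if it is homogeneous, even and Lorentz invariant, and if its coefficients depend only on $E^A$ and $w$. A homological vector field $Q$ is in \emph{superspace form} if it is covariant apart from the standard terms that make $\Omega$ a Lorentz connection, and if
\begin{equation}
QE^a=E\gamma^aE+\tilde E\gamma^a\tilde E+\cdots\;,\qquad Qw=E^AD_Aw+\cdots\;,\qquad D_a=\del_a\;.
\end{equation}
The dots denote connection terms and terms of higher order in $w$. Expanding around $E^a=Z^a$ and unfolding as in the appendix turns $Q$ into a local field theory.

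We take the following published results as input. Type IIB supergravity and Romans' massive type IIA supergravity \cite{Romans} have string frame superspace formulations \cite{HW,CGO,BCT,Wulff}. The torsion, curvature and NS-NS three-form are expressed through covariant fields, without R-R potentials. The Bianchi identities close on the field equations, and the covariant derivatives that remain independent on shell are those of the free theory. In type IIA, $F_0$ is $e^\phi$ times the Romans mass. In our language, the superspace exterior derivative is a non-degenerate $Q_{\rm sg}$ in superspace form. Its unfolding $\mathcal S$ is component supergravity, with the spin connection and higher derivatives as auxiliary fields. Its linearization is the free theory of sec.~3.1.

\begin{thm}
\textup{(i)} For every non-degenerate interaction $L$ on $X'$ there is a local $L_\infty$ morphism $\mathcal S\to L$ that induces an isomorphism on $H^{\leq0}$. For $X'=X^\natural$ it is a local equivalence.

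\textup{(ii)} The double copy bracket $\bB_2$ is non-degenerate, and there is an interaction on $X^\natural$ with $jB_2=\bB_2(j\otimes j)$.

\textup{(iii)} The type II super-Poincar\'e algebra acts on this interaction up to homotopy, to all orders in fields and parameters. The linear and bilinear parts of the resulting structure are equivalent to the double copies \eqref{dc}.
\end{thm}

By (i), a local field redefinition identifies the solutions and gauge symmetries of $L$ with those of supergravity, as formal series in the fields. This applies in particular to every interaction on $X$ that extends $\bB_2$. In (ii), the quadratic terms of the field equations and gauge transformations are exactly those of \cite{BCH}, since $j$ is the identity in degrees $\leq1$. For real brackets the equivalence is real whenever the squares \eqref{nondeg} have the same signs as in super-Yang-Mills theory, because only the normalization of $q,\tilde q$ below involves square roots.

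\subsection{Emergence of Superspace}

Let a non-degenerate interaction be given. We make it homogeneous by multiplying each term by a power of a constant $m$ of dimension one. By the appendix, it is encoded in a homological vector field $Q$ without linear terms. This depends on $Z^a$, on $m$ and on coordinates dual to $H(X')$, with $QZ^a=Qm=0$. Polynomial degree will count $Z$ and $m$ as well. For now we call the coordinate dual to $P_a$ simply $e^a$.

We bring $Q$ to superspace form, with coefficients that may depend on $m$, in four steps.

\subsubsection*{Positive degrees}

The coordinates of negative ghost number can be set to zero, unless $Q$ maps the coordinates dual to $H^1$ to non-zero functions of $w$ and $m$. Suppose this happens, and take the part of lowest polynomial degree. The terms linear in $Z$ in $Q^2=0$, together with Lemma \ref{free}(b), show that it is translation invariant. By Lemma \ref{free}(a) it is a polynomial in $F_0$ and $m$. It is at least quadratic in the fields and lies in the R-R sector, so it is divisible by $F_0^3$. It is then a singlet of dimension at least three, contradicting Lemma \ref{free}(b). We may thus restrict to the subalgebra $H^{\leq0}$.

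\subsubsection*{The gauge algebra}

The quadratic part $Q_2$ is independent of $m$. It encodes a graded Lie bracket on $H^{\leq0}$, of which $\del_a$ and the background Lorentz generators $J_{ab}$ are derivations. We show that
\begin{equation}\label{equiv}
\ad P_a=\del_a\;,\qquad \ad M_{ab}=J_{ab}
\end{equation}
after normalizing $P$ and $M$.

Covariance, dimension and parity give $[q,q]\propto\gamma^aP_a$, $[\tilde q,\tilde q]\propto\gamma^aP_a$ and $[q,\tilde q]=0$, and show that $P$ commutes with $P,q,\tilde q$. By \eqref{nondeg} both constants of proportionality are non-zero, and $\ad P$ is non-zero on $W_p$. The null rotations act trivially on $W_p$ and map vectors onto $p^\perp$. Hence $\ad(v\cdot P)=0$ on $W_p$ for $v\in p^\perp$, that is, $\ad P_a=p_a\,k$. The operator $k$ commutes with ${\rm Spin}(8)$ and the parities, so it is diagonalizable. It also commutes with $q$ and $\tilde q$. An eigenspace with non-zero eigenvalue is a module of a Clifford algebra with $8+8$ generators, and so has dimension at least $256$. Therefore $k$ is a non-zero scalar and $W_p$ is irreducible. By Lorentz covariance $k$ is independent of $p$, and we normalize it to one.

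On $W^*$, the difference $\ad P_a-\del_a$ now takes values in $\C F_0$. It raises the dimension by one and carries a vector index, so it vanishes. Next, on $W$,
\begin{equation}
\ad[P_a,M]=[\del_a,\ad M]=\ad(\del_aM)\;,
\end{equation}
which gives $[P_a,M]=\del_aM\neq0$. On $\tau$ both $\ad P_a$ and $\del_a$ vanish by dimension. This proves the first equation in \eqref{equiv}.

Normalize $M$ so that it rotates $P$ in the standard way. By covariance, $\ad M$ is a multiple of $J$ on each of $q$, $\tilde q$ and $M$. The Jacobi identities for $(M,q,q)$, $(M,\tilde q,\tilde q)$ and $(M,M,P)$ force these multiples to be one. So $\fg$ is the super-Poincar\'e algebra. The operators $J-\ad M$ then commute with $\ad\fg$ and form a representation of $\mathfrak{so}(10,\C)$. They vanish on $\tau$, and on $W_p$ by Schur's lemma. Their image in $W^*$ thus lies in $\C F_0$. A non-trivial representation cannot have a one-dimensional image, and \eqref{equiv} follows.

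\subsubsection*{Background independence}

Put $E^a=Z^a+e^a$. By \eqref{equiv}, $Q_2$ is independent of $Z$ in these variables, and it contains $\Omega$ only as a Lorentz connection. Call a vector field \emph{basic} if its coefficients are independent of $\Omega$ and it is invariant under the rotations generated by $\ad M$. These rotate $E^a$ but not $Z^a$. Brackets of basic vector fields are basic.

Suppose that the terms $Q_3,\dots,Q_{n-1}$ of polynomial degrees $3,\dots,n-1$ are basic. Then $Q^2=0$ shows that $[Q_2,Q_n]$ is basic. Decompose $Q_n=v_0+v_1+v_2$ by the number of $\Omega$'s in the coefficients. Three $\Omega$'s could occur only in $QB$, with a coefficient of dimension $-2$, which does not exist. The part of $[Q_2,\cdot\,]$ that increases the number of $\Omega$'s is the Chevalley-Eilenberg differential of $\mathfrak{so}(10,\C)$.

Thus $v_2$ is a two-cocycle. By Whitehead's lemma it is exact, and a change of coordinates removes it. Then $v_1$ is a one-cocycle and is removed in the same way. Finally $v_0$ is a zero-cocycle, so it is basic. These changes of coordinates preserve the flat background, since no invariant even shift of polynomial degree $\geq2$ can be built from $Z$ and $m$ alone.

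By induction all $Q_n$ with $n\geq3$ become basic. They are also invariant under $J$, which rotates $Z$ as well. Hence they are invariant under rotations of $Z$ alone. By ghost number they contain at most three $Z$'s, and so they contain none.

\subsubsection*{The two-form}

It remains to remove $B$ from the coefficients. By ghost number, $Q$ is at most linear in $B$. With $\theta^I=(E^A,\Omega^{ab})$ we can write
\begin{equation}
v:=[\del_B,Q]=t^I(w,m)\,\frac{\del}{\del\theta^I}+s\,\del_B\;,\qquad s=E^As_A(w)\;,\qquad [Q,v]=0\;.
\end{equation}
The coefficient of $E^a$ in $[Q,v]\theta^I=0$ says that the lowest order parts of the $t^I$ span a translation invariant subspace. They are singlets by Lemma \ref{free}(a). But $\fg$ contains no singlet, so $t^I=0$. It follows that $Qs=0$.

Let the lowest order part of $s$ have order $n$ in $w$. By Lemma \ref{oneform} we can cancel its spinor components by subtracting a multiple of $Q\phi^n$. The $EE$ component of $Qs=0$ then forces $s_a$ to vanish at this order. Iterating gives $s=Qf(\phi)$. Here $Q\phi$ and $s$ cannot contain $m$, by dimension and Lorentz invariance. Rescaling $B$ by $e^{-f(\phi)}$ removes $s$, and $Q$ is in superspace form.

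\subsection{Uniqueness}

We now compare $Q$ with $Q_{\rm sg}$, first at $m=0$. Linearize $Q$ around $E^A=Z^A:=(Z^a,\lambda,\tl)$, with the other coordinates zero. Although $QB$ need not vanish there, the linearization is nilpotent, because no coefficient depends on $B$. It is a minimal homotopy representation $\cH_Q$ of $\fn$, with linear coordinates $B,e^a,E,\tilde E,\Omega,w$. The same construction gives $\cH_{\rm sg}$.

\subsubsection*{Linear order}

We claim that $\cH_Q$ is isomorphic to the double copy representation $\cH$. Morphisms $\cH_Q\to\cH$, up to homotopy, form the group $\sH^0(\cH_Q^*)$. By \eqref{table} and \eqref{coords}, the complete list of cochains is
\begin{equation}
\text{degree }0:\quad B\cdot1\;,\quad \phi\,u\;;\qquad\quad
\text{degree }1:\quad(\lambda\psi)\,u\;,\quad(\tl\tilde\psi)\,u\;.
\end{equation}
Indeed, $e^a$ would need an even vector in $\cO_2$, and $\Omega\,u$ is not a singlet. By Lemma \ref{oneform}, the cocycles of degree one are the multiples of the differential of $\phi u$. The differential of $B\cdot1$ is such a cocycle. Hence some combination $B\cdot1-a\,\phi u$ is closed. It defines a morphism $\Phi$ with $\Phi(\tau)=\tau$.

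To see that $\Phi$ is invertible, set $\lambda=\tl=0$. Both representations then describe the same free theory, whose unfolded equations can be brought to the standard form
\begin{equation}\label{unfolded}
QB=Z^aZ^bZ^cH_{abc}\;,\qquad Qe^a=Z_b\,\Omega^{ab}\;,\qquad Q\Omega^{ab}=Z^cZ^dC_{cd}{}^{ab}\;,\qquad\dots
\end{equation}
By covariance, $\Phi^*B=B+yZ^ae_a$. The first two equations give $y=0$ and $\Phi^*H_{abc}=H_{abc}$. So $\Phi$ is non-zero on $W_p$. It intertwines two irreducible supersymmetry actions there, and is therefore invertible on $W_p$. Hence $\Phi^*$ is injective, and so bijective, on $W^*/\C F_0$.

In type IIA, non-degeneracy says that the singlet part of $D\tilde D\phi$ in $\cH_Q^*$ is a non-zero multiple of $F_0$. As $\Phi^*$ commutes with $D$ and $\tilde D$, it is non-zero on $F_0$ too. The Weyl component of the third equation in \eqref{unfolded} shows that $\Phi$ acts on $M$ with the same non-zero factor as on the Weyl tensor. Applying supersymmetry once and twice to $M$ shows that $\Phi$ is non-zero on $q$, $\tilde q$ and $P$. This proves the claim.

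The argument applies equally to $Q_{\rm sg}$, so there is an isomorphism $G:\cH_Q\to\cH_{\rm sg}$. Its action on $\fg$ commutes with the adjoint action of $\fn$, so it is a scalar, which we normalize to one. Its most general form is
\begin{equation}
\begin{gathered}
G^*\theta^I=\theta^I+Z^Af_A^I(w)\;,\qquad G^*w=g(w)\;,\\
G^*B=\beta B+yZ^ae_a+Z^AZ^Bf_{AB}(w)\;,
\end{gathered}
\end{equation}
with linear functions $f$ and $g$. Again $y=0$, since nothing could cancel the term $Z^aZ^b\Omega_{ab}$ in the differential of $Z^ae_a$. Replacing $Z^A$ by $E^A$ turns $G$ into a change of coordinates that preserves the superspace form. After this change, $Q$ and $Q_{\rm sg}$ have the same linearization. They thus agree at orders zero and one in $w$.

\subsubsection*{Higher orders}

Suppose that $Q-Q_{\rm sg}$ starts at order $n\geq2$ in $w$. Its leading term is a covariant vector field. Under $E^A\leftrightarrow Z^A$, such vector fields are the invariant cochains of $\fn$ with values in $\Sym^nW^*\otimes\cH$. The leading term of $[Q_{\rm sg},\cdot\,]$ is the differential of this complex. Terms quadratic in the difference have order at least $2n-1>n$. The leading term is therefore a cocycle, and a covariant change of coordinates removes it if it is exact. It suffices to show that
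\begin{equation}\label{vanish}
\sH^1(\Sym^nW^*)=0\;.
\end{equation}

By \eqref{table}, the classes of degree one have weight $\pm\frac12$. There are no operators of negative dimension, so only $u\,\cO_1$ contributes, with coefficients of dimension $\frac12$. By Lemma \ref{oneform}, every $d_1$-closed element of this kind is a multiple of $d_1(\phi^nu)$. This proves \eqref{vanish}. By induction, $Q$ and $Q_{\rm sg}$ are isomorphic at $m=0$.

Now suppose that they first differ at order $m^k$ with $k\geq1$, and take the term of lowest order $n\geq0$ in $w$. It is again a cocycle. Its coefficient has dimension at least one, which exceeds the weight of every class of degree one. So it is exact, and all dependence on $m$ can be removed. At each order in the fields, each component of the isomorphism is polynomial in $m$ by dimension, and we may set $m=1$. Unfolding gives part (i) of the theorem.

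\subsection{The Cubic Vertex and Global Supersymmetry}

The bracket $\bB_2$ satisfies \eqref{nondeg} by \eqref{inner}. The double-copied variation of a dilatino contains $\gamma^aF\gamma_a$ contracted with the parameter \cite{BCH}. This is non-zero when $F$ is proportional to the identity, so $\bB_2$ is non-degenerate in type IIA as well.

Next, expand $Q_{\rm sg}$ around $E^A=Z^A$ to all orders, dropping the constant term in $Q_{\rm sg}B$. This preserves nilpotency, because no coefficient depends on $B$. The result is an $L_\infty$ structure over $C(\fn)$. After unfolding it is a local homotopy action of $\fn$ on supergravity, while Lorentz transformations act strictly. We have shown that its linear part is equivalent to $\cH$. Its bilinear part defines a class in $\sH^1(\Sym^2\cH^*)$. So does $\bB_2(\lambda,\tl)$, with its inputs restricted to $\cH$. Both classes are non-zero, because both induce a non-zero bracket $[q,q]$ on cohomology. We now show that
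\begin{equation}\label{cubic}
\dim\sH^1(\Sym^2\cH^*)\leq1\;.
\end{equation}

Sorted by the ghost number of the coefficient, the invariant even cochains of total degree one are
\begin{equation}
\begin{array}{c|l}
2&(\lambda\gamma_aE)\,e^a\;,\quad(\tl\gamma_a\tilde E)\,e^a\;,\quad B\,\lambda\psi\;,\quad B\,\tl\tilde\psi\\[1mm]
1&(E\psi)\,u\;,\quad(\tilde E\tilde\psi)\,u\;,\quad e^a\del_a\phi\;u\\[1mm]
0&\phi\,(\lambda\psi)\,u\;,\quad\phi\,(\tl\tilde\psi)\,u
\end{array}
\end{equation}
The other candidates allowed by dimension are $B\Omega$, $\Omega\phi\,u$ and $e^a\phi\,\cO_2$, and they contain no even singlet. The differential $d_1$ does not mix the rows. It annihilates $B$, acts on $w$ by $\lambda D+\tl\tilde D$, and obeys
\begin{equation}
d_1e^a\propto\lambda\gamma^aE+\tl\gamma^a\tilde E\;,\qquad
d_1E\propto\Omega^{ab}\gamma_{ab}\lambda\;,\qquad
d_1\tilde E\propto\Omega^{ab}\gamma_{ab}\tl\;.
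\end{equation}

By Lemma \ref{oneform}, the closed elements of the last row are multiples of $d_1(\phi^2u)$. Likewise the closed terms containing $B$ are multiples of $d_1(B\phi)$. The middle row has no closed element: the terms in its differential that contain $\Omega$ exclude the first two entries, and the terms that contain $e^a$ exclude the third. Finally, the differential of $(\lambda\gamma_aE)e^a$ contains $(\lambda\gamma_aE)(\tl\gamma^a\tilde E)\neq0$. At most one combination of the two remaining cochains is therefore closed. This proves \eqref{cubic}.

After a rescaling of the fields, the two classes coincide, which gives the comparison asserted in (iii). Now transfer supergravity, with its homotopy action, to $X^\natural$, and call its bilinear bracket $B_2^{\rm sg}$. Setting $\lambda=\tl=0$, we obtain
\begin{equation}
\bB_2(j\otimes j)-jB_2^{\rm sg}=[B_1,f]
\end{equation}
for a local bilinear map $f$ with values in $X$. Since $j$ is onto, $f$ lifts to $X^\natural$. The field redefinition generated by this lift gives an interaction with $jB_2=\bB_2(j\otimes j)$, and it transports the homotopy action. This completes the proof of (ii) and (iii).

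\section{Conclusions}

We have shown that the free double copy of ten-dimensional super-Yang-Mills theory has a unique non-degenerate two-derivative completion preserving the two fermion parities. It is type IIB or massive type IIA supergravity. The double copy vertex and its supersymmetry extend to it, to all orders. The reason for this rigidity lies in the gauge theory: the two pure spinor rings and the constraint $b^-=0$ produce the table \eqref{table}, which leaves only the trivial deformation $\phi\to f(\phi)$.

Three limitations should be kept in mind. First, the theorem concerns field equations and gauge symmetries, and it does not provide an action. Second, we have solved the section constraint by $x=\tilde x$, so only the diagonal Lorentz group is manifest. Third, our existence proof uses the known consistency of supergravity and obtains the higher brackets by homotopy transfer. It does not give a tensor product formula for them, as \cite{Borsten} does for type IIB with infinitely many auxiliary fields.

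It would be interesting to compute the groups in \eqref{vanish} with coefficients of higher dimension, where they should describe higher derivative corrections. Another natural case is the double copy with a bosonic second factor, which has only one pure spinor ring.

\appendix
\section{Locality and Unfolding}

Here we explain the passage between local $L_\infty$ algebras and the vector fields of sec.~4. It is the parent formulation of \cite{BG}, specialized to perturbations of flat space.

Let $L$ be a homogeneous local $L_\infty$ algebra on power series in a variable $y$. Translations act by derivations. Adding $Z^a\del/\del y^a$ to $B_1$ thus gives an $L_\infty$ structure that is linear over the exterior algebra $\Lambda[Z]$. Homotopy transfer to $H(L)$ produces an equivalent structure without a $Z$-independent differential. Its dual is the homological vector field $Q$.

Conversely, let $\Lambda[Z]\otimes M$ carry such a structure. Its \emph{unfolding} consists of the differential forms on spacetime with values in $M$. One sets $Z^a=-dx^a$ and adds the exterior derivative to the differential. The brackets are local, and $\Lambda[Z]$-linear morphisms and homotopies become local ones. For $M=L$ the differential is
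\begin{equation}
B_1+dx^a\Big(\frac{\del}{\del x^a}-\frac{\del}{\del y^a}\Big)\;.
\end{equation}
The Taylor expansion $\Psi(x)\mapsto\Psi(x+y)$ is a strict morphism from $L$ to this unfolding. The Poincar\'e lemma in $y$, perturbed by the $x$-derivative, shows that it is a local homotopy equivalence. Hence $L$ is locally equivalent to the unfolding of $Q$.

No infinite sums of derivatives arise. All dimensions are at least $-2$, so for a fixed number of inputs only finitely many components and derivatives contribute to a given output. The argument is unchanged in the presence of $m$. It is also unchanged in the presence of $\lambda$ and $\tl$, where the differential of $Z^a$ makes the unfolded differential square to a translation, as in \eqref{delta}.

Finally, power series fields are cofree over $S$. Multilinear maps with values in them therefore have no higher translation cohomology, and the translation invariant homogeneous maps are the local ones. This identifies the cohomology of local multilinear maps with that of $Z$-dependent maps between minimal models, as used in sec.~4.4.

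\begin{thebibliography}{99}\small

\bibitem{KLT} H.~Kawai, D.~C.~Lewellen and S.-H.~H.~Tye, ``A relation between tree amplitudes of closed and open strings,'' Nucl.\ Phys.\ B 269 (1986) 1.

\bibitem{BCJ} Z.~Bern, J.~J.~M.~Carrasco and H.~Johansson, ``Perturbative quantum gravity as a double copy of gauge theory,'' arXiv:1004.0476.

\bibitem{Reiterer} M.~Reiterer, ``A homotopy BV algebra for Yang-Mills and color-kinematics,'' arXiv:1912.03110.

\bibitem{BDH} R.~Bonezzi, F.~D\'iaz-Jaramillo and O.~Hohm, ``The gauge structure of double field theory follows from Yang-Mills theory,'' arXiv:2203.07397.

\bibitem{BCDH} R.~Bonezzi, C.~Chiaffrino, F.~D\'iaz-Jaramillo and O.~Hohm, ``Gauge invariant double copy of Yang-Mills theory: the quartic theory,'' arXiv:2212.04513.

\bibitem{BCH4} R.~Bonezzi, G.~Casale and O.~Hohm, ``The double copy of maximal supersymmetry in $D=4$,'' arXiv:2501.02058.

\bibitem{BCH} R.~Bonezzi, G.~Casale and O.~Hohm, ``The double copy of maximal supersymmetry in $D=10$,'' arXiv:2508.11753.

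\bibitem{Borsten} L.~Borsten, M.~Jalali Farahani, B.~Jur\v co, H.~Kim, C.~Saemann and M.~Wolf, ``Supergravity and its twists from the double copy,'' arXiv:2612.41012.

\bibitem{BE} N.~Boulanger and M.~Esole, ``A note on the uniqueness of $D=4$ $N=1$ supergravity,'' gr-qc/0110072.

\bibitem{BJT} N.~Boulanger, B.~Julia and L.~Traina, ``Uniqueness of $\mathcal N=2$ and $3$ pure supergravities in 4D,'' arXiv:1802.02966.

\bibitem{CDS} E.~M.~Cioroianu, E.~Diaconu and S.~C.~Sararu, ``On the uniqueness of $D=11$ interactions among a graviton, a massless gravitino and a three-form. IV,'' arXiv:0901.4860.

\bibitem{BH} N.~Berkovits and P.~S.~Howe, ``Ten-dimensional supergravity constraints from the pure spinor formalism for the superstring,'' hep-th/0112160.

\bibitem{Tsimpis} D.~Tsimpis, ``Massive IIA supergravities,'' hep-th/0508214.

\bibitem{WT} L.~Wulff and A.~A.~Tseytlin, ``Kappa-symmetry of superstring sigma model and generalized 10d supergravity equations,'' arXiv:1605.04884.

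\bibitem{CNT} M.~Cederwall, B.~E.~W.~Nilsson and D.~Tsimpis, ``Spinorial cohomology and maximally supersymmetric theories,'' hep-th/0110069.

\bibitem{MS} M.~Movshev and A.~Schwarz, ``On maximally supersymmetric Yang-Mills theories,'' hep-th/0311132.

\bibitem{Mikhailov} A.~Mikhailov, ``Pure spinors in AdS and Lie algebra cohomology,'' arXiv:1207.2441; ``Vertex operators of ghost number three in type IIB supergravity,'' arXiv:1401.3783.

\bibitem{Vasiliev} M.~A.~Vasiliev, ``Actions, charges and off-shell fields in the unfolded dynamics approach,'' hep-th/0504090.

\bibitem{BG} G.~Barnich and M.~Grigoriev, ``First order parent formulation for generic gauge field theories,'' arXiv:1009.0190.

\bibitem{Berkovits} N.~Berkovits, ``Covariant quantization of the superparticle using pure spinors,'' hep-th/0105050.

\bibitem{EHSW} R.~Eager, F.~Hahner, I.~Saberi and B.~R.~Williams, ``Perspectives on the pure spinor superfield formalism,'' arXiv:2111.01162.

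\bibitem{Romans} L.~J.~Romans, ``Massive $N=2a$ supergravity in ten dimensions,'' Phys.\ Lett.\ B 169 (1986) 374.

\bibitem{HW} P.~S.~Howe and P.~C.~West, ``The complete $N=2$, $D=10$ supergravity,'' Nucl.\ Phys.\ B 238 (1984) 181.

\bibitem{CGO} J.~L.~Carr, S.~J.~Gates and R.~N.~Oerter, ``$D=10$, $N=2a$ supergravity in superspace,'' Phys.\ Lett.\ B 189 (1987) 68.

\bibitem{BCT} E.~Bergshoeff, P.~M.~Cowdall and P.~K.~Townsend, ``Massive IIA supergravity from the topologically massive D-2-brane,'' hep-th/9706094.

\bibitem{Wulff} L.~Wulff, ``The type II superstring to order $\theta^4$,'' arXiv:1304.6422.

\end{thebibliography}

\end{document}
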